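\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\ZB}{\mathbf{Z}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
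\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the uniform character bound]{A Short Proof of the Uniform Character Bound\\ for Finite Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen and Tiep proved that $|\chi(g)|\le \chi(1)^{1-c\log|g^G|/\log|G|}$ for all irreducible characters $\chi$ and elements $g$ of all finite quasisimple groups $G$ of Lie type, with $c>0$ absolute. We give a short proof. In bounded rank the inequality follows at once from an estimate of Gluck. For classical groups of large rank, where the difficulty lies, we use only linear algebra, the Schur relations, and the inequalities of Cauchy--Schwarz and Jensen.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\chi$ be an irreducible complex character of a finite group $G$. The ratio $|\chi(g)|/\chi(1)$ never exceeds $1$, and one expects it to be small when both the degree $\chi(1)$ and the conjugacy class $g^G$ are large. Larsen and Tiep \cite[Theorem A]{LT} confirmed this, in a form that is sharp up to the constant, for quasisimple groups of Lie type, that is, perfect groups $G$ for which $G/\ZB(G)$ is a finite simple group of Lie type. The purpose of this paper is to give a short proof of their theorem.

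\begin{theorema}\label{main}
There is an absolute constant $c>0$ with the following property. If $G$ is a finite quasisimple group of Lie type, $\chi\in\Irr(G)$, and $g\in G$, then
$$|\chi(g)|\le \chi(1)^{1-c\frac{\log|g^G|}{\log|G|}}.$$
\end{theorema}

For groups of bounded rank, Theorem~\ref{main} is an immediate consequence of Gluck's estimate $|\chi(g)|/\chi(1)=O(q^{-1/2})$ \cite{Gl}, so the content of the theorem is its uniformity over classical groups of growing rank. For these groups, the natural measure of an element $g$ is its \emph{support} $\supp(g)$, the least rank of $g-\lambda$ on the natural module as $\lambda$ ranges over $\overline\F_q$. A bound $q^{-\sqrt{\supp(g)}/481}$ for character ratios was found in \cite{LST}. Exponential bounds were proved in \cite{BLST} for elements whose centralizer lies in a split Levi subgroup, and in \cite{GLT,GLT2}, by means of character levels and Deligne--Lusztig theory, for elements with small centralizer. The proof in \cite{LT} reduces to \cite{GLT,GLT2} by showing, in two stages, that a product of random conjugates of $g$ has small centralizer with very high probability. An analogue of the theorem for compact Lie groups has recently been obtained in \cite{AGKL}.

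Our proof uses none of these results except Gluck's, and that only in bounded rank. In large rank it needs no classification of characters or of conjugacy classes, and it treats all types and all characteristics together. It also gives a reasonable constant. For classical groups of Witt index at least $2000$, Theorem~\ref{support-bound} states that
$$|\chi(g)|/\chi(1)\le \chi(1)^{-\sigma\cdot\supp(g)/n}$$
with $\sigma=10^{-6}$, where $n$ is the dimension of the natural module. The value obtained in \cite[Theorem 5.5]{LT}, for all $n\ge3$, is about $7\cdot 10^{-29}$.

\smallskip
The strategy is to restrict $\chi$ to an abelian unipotent subgroup $B$ isomorphic to the additive group of $m\times m$ matrices, where $m$ is proportional to $n$. The linear characters of $B$ are again indexed by matrices. Choosing a constituent of $\chi|_B$ at random and taking its rank, we obtain a random variable $\sR$. We make three observations about it.
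\begin{enumerate}[\rm(1)]
\item Two applications of the Cauchy--Schwarz inequality give $|\chi(g)/\chi(1)|^4\le \EB[q^{-t\sR}]$, where $t$ is at least a constant multiple of $\supp(g)$.
\item A bounded product of conjugates of $B$ fills a large part of $G$. Therefore $\sR$ cannot nearly always be much smaller than $\log_q\chi(1)/m$.
\item Conjugates of $B$ assign comparable ranks to almost all of the representation. By Schur's lemma, it follows that $\sR$ is very unlikely to be far below its typical size.
\end{enumerate}
Together, (2) and (3) bound $\EB[q^{-m\sR/4}]$ by a fixed negative power of $\chi(1)$, and Jensen's inequality converts this into a bound for $\EB[q^{-t\sR}]$.

Several of the ingredients have a history. The notion of rank is due to Howe \cite{Ho}, who showed that over a local field it is constant on an irreducible unitary representation; step (3) can be viewed as an approximate version of this fact. Gurevich and Howe \cite{GH,GH2} carried the notion over to finite fields and related the \emph{largest} rank that occurs to degrees and to character ratios at transvections. Step (1) is van der Corput differencing combined with the double commutator trick familiar from simplicity proofs; related arguments appear in work on character rigidity \cite{Be,PT}. The product decomposition in step (2) rests on Whitehead's lemma and is in the spirit of \cite{DV,Ni}.

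\smallskip
Section 2 contains the linear algebra. In section 3 we study the distribution of $\sR$ and carry out steps (2) and (3). Step (1) and the bound in terms of support are in section 4, and Theorem~\ref{main} is deduced in section 5.

\section{Geometric and counting lemmas}

This section contains all that we need to know about classical groups. Its main results are Proposition~\ref{displace}, which finds a frame displaced by a given element, and Proposition~\ref{product}, which fills a large part of the group with a bounded product of abelian subgroups. For the standard facts used here, see \cite[Chapter 2]{KlL} and \cite{Ta}.

Let $q$ be a power of a prime $p$, let $V=\F_q^n$, and let $\Gamma$ be one of $\SL(V)$, $\SU(V)$, $\Sp(V)$, $\Omega(V)$. In the unitary case $q$ is a square and $\alpha\mapsto\bar\alpha$ is the involution of $\F_q$; in the other cases $\bar\alpha:=\alpha$. In the orthogonal case $V$ carries a quadratic form $\sQ$ with non-degenerate polar form. To treat all types together, we introduce a space $W$ and two subspaces $W^\pm$:
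\begin{itemize}
\item if $\Gamma=\SL(V)$, then $W^+:=V$, $W^-:=V^*$, and $W:=V\oplus V^*$, with the alternating form $(v+\phi\,|\,v'+\phi'):=\phi'(v)-\phi(v')$;
\item otherwise $W=W^+=W^-:=V$, with its given form.
\end{itemize}
In every case $\Gamma$ preserves $W^\pm$ and a non-degenerate form $(\cdot|\cdot)$ on $W$, which is linear in the first variable and satisfies $(y|x)=\eps\overline{(x|y)}$ for a fixed sign $\eps$. A subspace is \emph{totally singular} if the form, and $\sQ$ when present, vanish on it. A vector is \emph{singular} if its span is totally singular.

A \emph{frame} of length $k$ consists of vectors $e_1,\ldots,e_k\in W^+$ and $f_1,\ldots,f_k\in W^-$ such that $(e_i|f_j)=\delta_{ij}$ and both $\langle e_1,\ldots,e_k\rangle$ and $\langle f_1,\ldots,f_k\rangle$ are totally singular. Let $r$ be the greatest length of a frame, i.e.\ the Witt index of $W$. Thus $r=n$ in the linear case and $2r\le n\le 2r+2$ otherwise. \emph{In sections 2--4 we assume that $r\ge2000$}, and we set $m:=\lfloor r/10\rfloor$, so that
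\begin{equation}\label{sizes}
m\ge200,\qquad 10m\le r\le n\le 20m+20.
\end{equation}

Let $G:=\Spin(V)$ if $\Gamma=\Omega(V)$ and $p>2$, and $G:=\Gamma$ otherwise. Then $G$ is quasisimple, and it acts on $V$ and $W$ through $\Gamma$. As the kernel of $G\to\Gamma$ is a central $p'$-group, each $p$-subgroup of $\Gamma$ is the isomorphic image of a unique $p$-subgroup of $G$. These lifts respect inclusion and conjugation, and we identify $p$-subgroups of $\Gamma$ with their lifts. The order formulas give
\begin{equation}\label{orders}
q^{n^2/3}\le|G/\ZB(G)|\le|G|\le q^{n^2},\qquad |G|\le q^{n(n+1)/2}\ \text{ if }\Gamma\ne\SL(V).
\end{equation}
Since an $a\times b$ matrix of rank at most $j$ is the product of an $a\times j$ matrix and a $j\times b$ matrix,
\begin{equation}\label{count}
\#\{M\in\F_q^{a\times b} : \rk M\le j\}\le q^{j(a+b)}.
\end{equation}

\begin{lem}\label{witt}
Let $Z$ be a subspace of $W$ with $\dim Z<r/2$, and let $a+b<r/2$.
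\begin{enumerate}[\rm(i)]
\item $Z^\perp$ contains a frame of length $r-2\dim Z$, whose span meets $Z$ trivially.
\item Each of $W^+\cap Z^\perp$ and $W^-\cap Z^\perp$ is spanned by singular vectors.
\item $\Gamma$ is transitive on the linearly independent tuples $(u_1,\ldots,u_a,v_1,\ldots,v_b)\in(W^+)^a\times(W^-)^b$ with totally singular span.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $E$ and $F$ be the spans of the two halves of a frame of length $r$. The pairing between $E\cap Z^\perp$ and $F\cap Z^\perp$ has rank at least $r-2\dim Z$, and dual systems of vectors in these two spaces give the frame. Its span is non-degenerate and orthogonal to $Z$, so it meets $Z$ trivially.

\smallskip
(ii) In the linear and symplectic cases all vectors are singular. Otherwise take a frame $e,f$ of length $1$ in $Z^\perp$. For each $y\in Z^\perp\cap\langle e,f\rangle^\perp$, the vector $y+e+\mu f$ is singular for a suitable $\mu\in\F_q$. These vectors, together with $e$ and $f$, span $Z^\perp$.

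\smallskip
(iii) In the linear case, $V$ has a basis of determinant $1$ which begins with the $u_i$ and whose dual basis ends with the $v_j$. In the other cases, Witt's lemma gives an isometry carrying one tuple to the other. By (i), the first tuple is orthogonal to a hyperbolic plane. The isometries of this plane, extended by the identity on its orthogonal complement, represent all cosets of $\Gamma$ in the full isometry group. Composing with one of them, we obtain an element of $\Gamma$.
\end{proof}

\begin{prop}\label{displace}
Let $g\in G$ and $s:=\supp(g)$. There is a frame $e_1,\ldots,e_t,f_1,\ldots,f_t$ such that
$$\frac{ms}{5n}\le t\le\frac m4\quad\text{and}\quad (e_i|gf_j)=0\ \text{ for all }i,j.$$
\end{prop}

\begin{proof}
Among frames of length at most $m/4$ satisfying the last condition, the empty frame included, choose one whose length $t$ is maximal. If $t=\lfloor m/4\rfloor$, then $t\ge m/5$ and we are done. Assume $t<\lfloor m/4\rfloor$. By \eqref{sizes}, it suffices to show that $s\le8t$. Let $E$ and $F$ be the spans of the $e_i$ and of the $f_i$, and set
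$$Z:=E+F+gF+g^{-1}E,\qquad Y:=W^-\cap Z^\perp.$$
Note that $\dim Z\le 4t\le m$.

\smallskip
(a) Let $f\in Y\smallsetminus Z$ be singular, and put $Z_1:=Z+\langle gf\rangle$. Every singular $e\in W^+\cap Z_1^\perp$ is orthogonal to $f$, since otherwise $f$ and a multiple of $e$ would extend our frame. By Lemma~\ref{witt}(ii), $f$ is orthogonal to $W^+\cap Z_1^\perp$. It follows that $f$ is orthogonal to $Z_1^\perp$. (In the linear case, $Z_1^\perp$ is the sum of its intersections with $W^+$ and $W^-$, and $f\perp W^-$.) Hence $f\in Z_1$, and so
$$gf\equiv\lambda_f f \pmod Z\quad\text{for some }\lambda_f\in\F_q.$$

(b) Let $f,f'\in Y$ be singular. Applying Lemma~\ref{witt}(i) to $Z+\langle f,f'\rangle$, we find a singular vector $f''\in Y$ which is orthogonal to this space and does not lie in it. Then $f+f''$ is a singular vector in $Y\smallsetminus Z$. If $f\notin Z$, then $f$ and $f''$ are independent modulo $Z$, and (a) gives $\lambda_f=\lambda_{f+f''}=\lambda_{f''}$. The same applies to $f'$, so all the scalars in (a) have a common value $\lambda$. If $f\in Z$, then $f=(f+f'')-f''$ is a difference of vectors covered by (a). Thus $(g-\lambda)f\in Z$ for every singular $f\in Y$, and Lemma~\ref{witt}(ii) gives $(g-\lambda)Y\subseteq Z$.

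Since $Y$ has codimension at most $4t$ in $W^-$, the rank of $g-\lambda$ on $W^-$ is at most $8t$. As $g$ has the same support on $V$ and on $V^*$, we conclude that $s\le 8t$.
\end{proof}

Next we define the abelian subgroups. For $u\in W^+$ and $v\in W^-$, let $u\wedge v\in\End(W)$ be the map
$$x\mapsto (x|v)u-\eps(x|u)v.$$
It is additive in $u$ and in $v$, and we have
$$u\wedge(\alpha v)=(\bar\alpha u)\wedge v,\qquad h(u\wedge v)h^{-1}=hu\wedge hv\quad(\alpha\in\F_q,\ h\in\Gamma).$$
Moreover, $(u\wedge v)(u'\wedge v')=0$ whenever $\langle u,v\rangle\perp\langle u',v'\rangle$. If $\langle u,v\rangle$ is totally singular, then $1+u\wedge v$ lies in $\Gamma$: it is a transvection of $V$ in the linear case, and a Siegel (or Eichler) transformation otherwise.

For subspaces $E\subseteq W^+$ and $F\subseteq W^-$ with $E+F$ totally singular, let
$$B(E,F):=\langle\, 1+u\wedge v : u\in E,\ v\in F\,\rangle.$$
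This is an abelian $p$-group, in which $(1+S)(1+T)=1+S+T$. Suppose that $E\cap F=0$, and let $(u_a)$ and $(v_b)$ be bases of $E$ and $F$. Then
\begin{equation}\label{coordinates}
X\mapsto 1+\sum_{a,b}(X_{ab}u_a)\wedge v_b
\end{equation}
is an isomorphism from the additive group of $\dim E\times\dim F$ matrices onto $B(E,F)$. Indeed, the columns of $X$ can be read off from the action on vectors orthogonal to $E$ and dual to the $v_b$. If in addition $\dim E=\dim F=m$, we call $B(E,F)$ a \emph{block}, and regard the pair $(E,F)$ as part of its data. By Lemma~\ref{witt}(iii), all blocks are conjugate in $G$.

\begin{prop}\label{product}
There are blocks $B_1,\ldots,B_{400}$ such that $|B_1B_2\cdots B_{400}|\ge q^{-450m}|G|$.
\end{prop}

\begin{proof}
It suffices to bound from below the size of the image of the product in $\Gamma$, and we may use fewer than $400$ blocks. Fix a frame of length $k:=10m$, with halves spanning $E$ and $F$. Cutting it into ten consecutive pieces of length $m$, we write $E=E_1\oplus\cdots\oplus E_{10}$ and $F=F_1\oplus\cdots\oplus F_{10}$.

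\smallskip
(a) The blocks $B(E_a,F_b)$ with $a\ne b$ generate a subgroup $L$ of $\Gamma$ which preserves $E$ and $F$, is trivial on $(E+F)^\perp$, and is therefore faithful on $E$. View its elements as $10\times10$ matrices with entries in $\F_q^{m\times m}$. Then $B(E_a,F_b)$ consists of the elementary matrices with an arbitrary entry in position $(a,b)$. Hence each of the two unitriangular subgroups $U^\pm$ of $L$ is a product of $45$ blocks.

For $y,z\in\GL_m(q)$, set
$$w(z):=\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-z^{-1}&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad \delta(z):=w(z)w(-1)=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},$$
and note that $\delta(y)\delta(z)\delta((zy)^{-1})=\diag(yzy^{-1}z^{-1},1)$. This formula has $18$ elementary factors. So the set $D$ of diagonal matrices whose ten entries are commutators in $\GL_m(q)$ lies in a product of $180$ blocks. A unipotent matrix $z$ with a single Jordan block has centralizer of order at most $q^m$, and $|\GL_m(q)|\ge q^{m^2-m}$. Hence there are at least $q^{m^2-2m}$ commutators $yzy^{-1}z^{-1}$. By uniqueness of triangular factorization, the set $\Sigma:=U^-DU^+$ satisfies
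$$|\Sigma|\ge q^{90m^2+10(m^2-2m)}=q^{k^2-2k},$$
and it lies in a product of $270$ blocks. In the linear case $n\le k+9$, so $|G|/|\Sigma|\le q^{20k+81}\le q^{450m}$, and we are done.

\smallskip
(b) In the other cases $W^+=W^-$, so we may form $N^+:=B(E,E)$ and $N^-:=B(F,F)$. The elements $1+\sum_{i<j}(X_{ij}e_i)\wedge e_j$ are pairwise distinct, as one sees by applying them to the $f_j$. Thus $|N^+|\ge q^{k(k-1)/2}$.

Since $v\wedge u=-\eps\, u\wedge v$, the group $N^+$ is the product of the $45$ blocks $B(E_a,E_b)$ with $a<b$ and the ten groups $B(E_a,E_a)$. Given $a$, choose $b\neq a$ and an isomorphism $\phi\colon E_a\to E_b$, with graph $E'\subseteq E_a\oplus E_b$. The identity $u\wedge v=u\wedge(v+\phi v)-u\wedge\phi v$ shows that $B(E_a,E_a)\subseteq B(E_a,E')B(E_a,E_b)$. So $N^+$ lies in a product of $65$ blocks. The same statements hold for $N^-$.

With respect to $E\oplus F$, the groups $N^-$, $L$, $N^+$ are lower unitriangular, diagonal, and upper unitriangular. Hence $N^-\Sigma N^+$ has at least $q^{2k^2-3k}$ elements, and it lies in a product of $400$ blocks. As $n\le2k+20$, \eqref{orders} gives $|G|\le q^{2k^2+41k+210}$. Finally, $44k+210\le 450m$.
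\end{proof}

\section{The rank of a random constituent}

In this section we attach a random variable $\sR$ to an irreducible character and prove the moment bound of Proposition~\ref{moment}. The main step is Proposition~\ref{concentration}, which says that $\sR$ cannot have appreciable probability both of being small and of being large.

Fix a non-trivial $\chi\in\Irr(G)$ of degree $d$, afforded by a unitary representation $\rho$ on a space $\cH$. For $T\in\End(\cH)$ and $g\in G$, write
$$\tau(T):=\tr(T)/d,\qquad \|T\|:=\tau(TT^*)^{1/2},\qquad \tau(g):=\chi(g)/d.$$
We have $|\tau(T)|\le\|T\|$, and multiplying $T$ on either side by a unitary operator or an orthogonal projection does not increase $\|T\|$. A subscript on $\EB$ indicates a uniform average.

Fix a non-trivial additive character $\psi$ of $\F_q$. In the coordinates \eqref{coordinates}, the linear characters $\xi$ of $B(E,F)$ correspond bijectively to matrices $M$, via
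$$\xi\bigl(1+(\alpha u_a)\wedge v_b\bigr)=\psi(\alpha M_{ab}).$$
Put $\rk\xi:=\rk M$. If $u$ and $v$ have coordinate columns $x$ and $y$, then $\xi(1+u\wedge v)=\psi(x^{\mathsf T}M\bar y)$. Averaging first over $x$, we get
\begin{equation}\label{bias}
\EB_{u\in E,\,v\in F}\ \xi(1+u\wedge v)=q^{-\rk\xi}.
\end{equation}
In particular, $\rk\xi$ does not depend on the bases.

Let $P_\xi$ be the orthogonal projection of $\cH$ onto the $\xi$-eigenspace of $B(E,F)$. The numbers $\tau(P_\xi)$ form a probability distribution on the characters $\xi$. For a block $B$, let $\sR$ be the rank of a random character with this distribution, and set
$$\Pi_j(B):=\sum_{\rk\xi\le j}P_\xi,\qquad\text{so that}\qquad \Prob[\sR\le j]=\tau(\Pi_j(B)).$$
Since $\Pi_j(hBh^{-1})=\rho(h)\Pi_j(B)\rho(h)^{-1}$, the law of $\sR$ does not depend on $B$.

Call two blocks \emph{adjacent} if they have the form $B(E,F)$, $B(E,F')$ with $E+F+F'$ direct and totally singular, or the form $B(E,F)$, $B(E',F)$ with $E+E'+F$ direct and totally singular.

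\begin{lem}\label{adjacent}
If $B$ and $B'$ are adjacent blocks and $j\ge0$ is an integer with $4j+2\le m$, then
$$\bigl\|\Pi_j(B)\bigl(1-\Pi_{2j}(B')\bigr)\bigr\|^2\le q^{-(j+1)m/2}.$$
\end{lem}

\begin{proof}
We treat the case $B=B(E,F)$, $B'=B(E,F')$; the other case is the same with all matrices transposed. Choose bases $(u_a)$, $(v_b)$, $(v'_b)$ of $E$, $F$, $F'$. A random character of $BB'=B(E,F\oplus F')$, with the distribution $\tau(P_\xi)$, is a pair $(M,M')$ of $m\times m$ matrices. The quantity to be bounded is $\Prob[\rk M\le j,\ \rk M'>2j]$.

For any $X\in\F_q^{m\times m}$, Lemma~\ref{witt}(iii) provides an element of $G$ which fixes all $u_a$ and $v'_b$ and sends each $v_b$ to $v_b+\sum_l\overline{X_{lb}}\,v'_l$. It normalizes $BB'$ and transforms characters by $(M,M')\mapsto(M+M'X,M')$. This map therefore preserves the distribution, so we may replace $M$ by $M+M'X$, with $X$ uniform and independent of $(M,M')$.

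Condition on a pair $(M,M')$ with $\rk M'>2j$, and select $2j+1$ independent rows of $M'$. The corresponding rows of $M+M'X$ form a uniformly distributed $(2j+1)\times m$ matrix. By \eqref{count}, the probability that it has rank at most $j$ is at most
$$q^{j(2j+1+m)-(2j+1)m}=q^{j(2j+1)-(j+1)m}\le q^{-(j+1)m/2}.\qedhere$$
\end{proof}

\begin{prop}\label{concentration}
If $i\ge0$ is an integer with $32i+2\le m$, then
$$\Prob[\sR\le i]\cdot\Prob[\sR>16i]\le16\,q^{-(i+1)m/2}.$$
\end{prop}

\begin{proof}
Let $B_0=B(E,F)$ and $B_4=B(E',F')$ be any two blocks. By Lemma~\ref{witt}(i), there is a frame of length $2m$ whose span is orthogonal to $E+F+E'+F'$ and meets it trivially. Let $E''$ be spanned by its vectors $e_1,\ldots,e_m$ and $F''$ by its vectors $f_{m+1},\ldots,f_{2m}$. Then consecutive terms of
$$B_0,\quad B_1:=B(E,F''),\quad B_2:=B(E'',F''),\quad B_3:=B(E'',F'),\quad B_4$$
are adjacent blocks. Put $T_l:=\Pi_{2^li}(B_l)$. From the identity
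$$T_l(1-T_4)=T_l(1-T_{l+1})(1-T_4)+T_lT_{l+1}(1-T_4)$$
we get $\|T_l(1-T_4)\|\le\|T_l(1-T_{l+1})\|+\|T_{l+1}(1-T_4)\|$. Hence Lemma~\ref{adjacent} gives
$$\|T_0(1-T_4)\|\le\sum_{l=0}^3\|T_l(1-T_{l+1})\|\le4q^{-(i+1)m/4}.$$
As $T_0$ and $1-T_4$ are orthogonal projections, squaring yields
$$\tau\bigl(\Pi_i(B_0)(1-\Pi_{16i}(B_4))\bigr)\le16\,q^{-(i+1)m/2}.$$
Now take $B_4=hB_0h^{-1}$ and average over $h\in G$. By Schur's lemma, the average of $1-\Pi_{16i}(B_4)$ is the scalar $\Prob[\sR>16i]$, and the statement follows.
\end{proof}

\begin{lem}\label{typical}
\leavevmode
\begin{enumerate}[\rm(i)]
\item $\Prob[\sR>0]\ge q^{-m/8}$.
\item If $j\ge0$ is an integer with $\Prob[\sR>j]\le q^{-m/8}$, then $d\le q^{400mj+226m}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $G$ is quasisimple, the blocks generate $G$. Considering a chain of subgroups, we see that at most $\log_2|G|$ of them suffice. Their fixed spaces in $\cH$ have zero intersection, and each has codimension $d\cdot\Prob[\sR>0]$. So $\Prob[\sR>0]\ge1/\log_2|G|$. By \eqref{sizes} and \eqref{orders},
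$$\log_2|G|\le(20m+20)^2\log_2q\le 2^{m/8}\log_2 q\le q^{m/8}.$$

(ii) Let $B_1,\ldots,B_{400}$ be as in Proposition~\ref{product}, and put $T_l:=\Pi_j(B_l)$. For $b_l\in B_l$ we have
$$\|\rho(b_l)-\rho(b_l)T_l\|=\|1-T_l\|\le q^{-m/16}\le1/800.$$
Replacing one factor at a time, we obtain
$$\bigl\|\rho(b_1\cdots b_{400})-\rho(b_1)T_1\cdots\rho(b_{400})T_{400}\bigr\|\le1/2.$$
Each operator $\rho(b_l)T_l$ lies in the span of the projections $P_\xi$, where $\xi$ runs over the characters of $B_l$ of rank at most $j$. By \eqref{count}, there are at most $q^{2mj}$ of these. Hence all the products $\rho(b_1)T_1\cdots\rho(b_{400})T_{400}$ lie in a single subspace $\cS\subseteq\End(\cH)$ of dimension at most $q^{800mj}$.

Let $\pi$ be the orthogonal projection of $\End(\cH)$ onto $\cS$. Since $\|\rho(h)\|=1$, we have shown that $\|\pi(\rho(h))\|^2\ge3/4$ for all $h\in B_1\cdots B_{400}$. On the other hand, the Schur orthogonality relations give $\EB_{h\in G}|\tau(\rho(h)S^*)|^2=d^{-2}$ whenever $\|S\|=1$. Summing over an orthonormal basis of $\cS$, we find that
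$$\frac34\,q^{-450m}\le\EB_{h\in G}\|\pi(\rho(h))\|^2=\frac{\dim\cS}{d^2}\le\frac{q^{800mj}}{d^2},$$
which implies the statement.
\end{proof}

\begin{prop}\label{moment}
$\EB[q^{-m\sR/4}]\le d^{-1/80000}$.
\end{prop}

\begin{proof}
Let $i\ge0$ be the largest integer such that $32i+2\le m$ and $\Prob[\sR>16i]\ge q^{-m/8}$; it exists by Lemma~\ref{typical}(i). We claim that
\begin{equation}\label{degree}
d\le q^{10000(i+1)m}.
\end{equation}
If $32(i+1)+2\le m$, this follows from the maximality of $i$ and Lemma~\ref{typical}(ii) with $j=16(i+1)$. Otherwise $m\le34(i+1)$, and \eqref{degree} holds because $d\le|G|^{1/2}\le q^{n^2/2}\le q^{221m^2}$.

Put $\eta:=q^{-(i+1)m/8}$, so that $\eta\le q^{-m/8}\le1/16$. By Proposition~\ref{concentration},
$$\Prob[\sR\le i]\le16\eta^4q^{m/8}\le16\eta^3\le\eta^2.$$
Hence $\EB[q^{-m\sR/4}]\le\Prob[\sR\le i]+q^{-(i+1)m/4}\le2\eta^2\le\eta$, and $\eta\le d^{-1/80000}$ by \eqref{degree}.
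\end{proof}

\section{Commutators and uniform character bounds}

We now bound $\chi$ at an arbitrary element by a moment of $\sR$, and deduce Theorem~\ref{support-bound}. We keep the notation of section 3 and write $[x,y]:=xyx^{-1}y^{-1}$. The following lemma is valid for every finite group.

\begin{lem}\label{commutator}
Let $g\in G$, and let $A$ and $C$ be subgroups of $G$ such that $gAg^{-1}$ centralizes $C$. Then
$$|\tau(g)|^4\le\EB_{x\in A,\,y\in C}\ \tau([x,y]).$$
\end{lem}

\begin{proof}
For $h\in G$ and any subgroup $H$, the operator $T:=\EB_{x\in H}\,\rho(xhx^{-1})$ satisfies $\tau(T)=\tau(h)$. Hence
$$|\tau(h)|^2\le\|T\|^2=\EB_{x,x'\in H}\,\tau\bigl([h,x^{-1}x']\bigr)=\EB_{x\in H}\,\tau([h,x]).$$
We use this first with $H=A$ and then with $H=C$, and apply Cauchy--Schwarz in between:
$$|\tau(g)|^4\le\EB_{x\in A}\,|\tau([g,x])|^2\le\EB_{x\in A,\,y\in C}\ \tau\bigl([[g,x],y]\bigr).$$
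Now $[g,x]=zx^{-1}$, where $z:=gxg^{-1}$ commutes with $y$. So $[[g,x],y]=z[x^{-1},y]z^{-1}$, and the lemma follows on replacing $x$ by $x^{-1}$.
\end{proof}

\begin{theorem}\label{support-bound}
Let $G$ be as in section 2, with $r\ge2000$. For all $g\in G$ and $\chi\in\Irr(G)$,
$$\frac{|\chi(g)|}{\chi(1)}\le\chi(1)^{-10^{-6}\cdot\supp(g)/n}.$$
\end{theorem}

\begin{proof}
We may assume that $\chi$ is non-trivial and that $s:=\supp(g)>0$. Take the frame of length $t$ given by Proposition~\ref{displace}, and let $E$ and $F$ be the spans of its two halves, so that $E\perp gF$. Using Lemma~\ref{witt}(i) twice, choose totally singular $m$-dimensional subspaces $I\subseteq W^+$ and then $K\subseteq W^-$ such that
$$I\perp E+F+g^{-1}E,\qquad K\perp E+F+gF+I+gI,\qquad I\cap K=0.$$
This is possible because the two sums have dimension at most $3m$, and $r\ge10m$. Then $B(I,K)$ is a block. Set
$$A:=B(I,F),\qquad C:=B(E,K).$$
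Since $gI+gF$ is orthogonal to $E+K$, the group $gAg^{-1}=B(gI,gF)$ centralizes $C$.

Uniform random elements of $A$ and $C$ are given by
$$x=1+\sum_{j=1}^tu_j\wedge f_j,\qquad y=1+\sum_{j=1}^te_j\wedge v_j,$$
where the $u_j\in I$ and $v_j\in K$ are uniform and independent. We have $xe_j=e_j+u_j$ and $xv_j=v_j$. Hence $xyx^{-1}=1+\sum_j(e_j+u_j)\wedge v_j$, and so
$$[x,y]=\prod_{j=1}^t(1+u_j\wedge v_j)\in B(I,K).$$
These relations hold inside the $p$-groups $gAg^{-1}\cdot C$ and $A\cdot B(E+I,K)$, so they are valid in the spin case as well. By Lemma~\ref{commutator} and \eqref{bias}, summing over the characters $\xi$ of $B(I,K)$,
$$|\tau(g)|^4\le\sum_\xi\tau(P_\xi)\bigl(\EB_{u\in I,\,v\in K}\ \xi(1+u\wedge v)\bigr)^t=\EB[q^{-t\sR}].$$
Since $4t/m\le1$, Jensen's inequality gives $\EB[q^{-t\sR}]\le\EB[q^{-m\sR/4}]^{4t/m}$. Proposition~\ref{moment} and the bound $t/m\ge s/(5n)$ now yield
$$|\tau(g)|\le d^{-t/(80000m)}\le d^{-s/(400000n)}.\qedhere$$
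\end{proof}

\section{Class sizes and proof of Theorem \ref{main}}

To pass from Theorem~\ref{support-bound} to Theorem~\ref{main}, we need a crude upper bound for class sizes. For the groups of bounded rank we quote the following result of Gluck \cite{Gl}; see also the introduction of \cite{BLST}.

\begin{theorem}[Gluck]\label{gluck}
There is an absolute constant $C_0$ such that $|\chi(g)|/\chi(1)\le C_0\,q^{-1/2}$ for every quasisimple group of Lie type $G(q)$ of simply connected type over $\F_q$, every non-central $g\in G(q)$, and every non-trivial $\chi\in\Irr(G(q))$.
\end{theorem}

\begin{lem}\label{class}
Let $G$ be as in section 2, and let $g\in G$ have support $s\ge1$. Then $|g^G|\le q^{3ns}$.
\end{lem}

\begin{proof}
If $s\ge n/2$, this follows from \eqref{orders}. Otherwise $g$ has a unique eigenvalue $\lambda$ on $V\otimes\overline\F_q$ whose eigenspace has dimension $n-s>n/2$. Being Galois invariant, $\lambda$ lies in $\F_q$. Every conjugate of $g$ acts on $V$ as $\lambda+M$ with $\rk M=s$. As the kernel of $G\to\Gamma$ has order at most $2$, \eqref{count} gives $|g^G|\le2q^{2ns}\le q^{3ns}$.
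\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be a finite quasisimple group of Lie type, $\chi\in\Irr(H)$, and $h\in H$. We may assume that $\chi$ is non-trivial and $h$ is non-central. Apart from finitely many groups, all of small rank, $H$ is a quotient of the corresponding group of simply connected type \cite[Theorem 5.1.4]{KlL}.

\smallskip
(a) Suppose that $H/\ZB(H)$ is classical with $r\ge2000$, where odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic groups. Then $H$ is a quotient of one of the groups $G$ of section 2. Inflate $\chi$ to $G$ and lift $h$ to $g\in G$. As $g$ is non-central, $s:=\supp(g)\ge1$. By Lemma~\ref{class} and \eqref{orders},
$$\frac{\log|h^H|}{\log|H|}\le\frac{3ns}{n^2/3}=\frac{9s}n.$$
Theorem~\ref{support-bound} therefore gives the required inequality with $c=10^{-7}$.

\smallskip
(b) All other groups $H$ have bounded rank. Thus $|H|\le q^{\kappa}$ for an absolute constant $\kappa$, where $H$ is defined over $\F_q$. If $q$ exceeds a suitable absolute constant, Theorem~\ref{gluck} gives
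$$|\chi(h)|/\chi(1)\le q^{-1/4}\le\chi(1)^{-1/(4\kappa)}.$$
This suffices, since $\log|h^H|\le\log|H|$. Only finitely many groups remain. In each of them, a non-central element cannot act as a scalar in a non-trivial irreducible representation, so $|\chi(h)|<\chi(1)$. Decreasing $c$ to accommodate these finitely many cases completes the proof.
\end{proof}

\end{document}
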